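# A short proof that localized Wannier bases have zero Chern marker

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lu and Stubbs proved that an exponentially localized projection on $L^2(\mathbb R^2)$ has zero Chern marker if its range has an orthonormal basis with uniformly bounded moments of some order greater than 2. We give a short, self-contained proof based on Parseval's identity and Fubini's theorem. It needs a weaker hypothesis and shows that the finite-volume marker is $O(1/L)$. We also observe that a theorem of Bourgain gives a counterexample for moments of order exactly 2.

## 1. Introduction

Let $P$ be an orthogonal projection on $L^2(\mathbb R^2)$ with an integral kernel satisfying

$$|P(x,y)|\le Ke^{-\gamma|x-y|}\quad\text{a.e.}\tag{1}$$

for some $K,\gamma>0$. Let $X,Y$ be multiplication by $x_1,x_2$, and let $\chi_L$ be the indicator function of $\Lambda_L=[-L,L)^2$. The *Chern marker* of $P$ is

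$$C(P)=\lim_{L\to\infty}\frac{2\pi i}{4L^2}\,T_L,\qquad T_L=\operatorname{tr}\Big(\chi_LP\big[[X,P],[Y,P]\big]P\chi_L\Big),$$

when the limit exists. An orthonormal basis $(\psi_\alpha)$ of $\operatorname{Ran}P$ is an *$s$-localized generalized Wannier basis* if there are points $\mu_\alpha\in\mathbb R^2$ such that

$$M^2:=\sup_\alpha\int\big(1+|x-\mu_\alpha|^2\big)^s|\psi_\alpha(x)|^2\,dx<\infty .$$

### Known results

For periodic systems, Wannier functions with finite second moment exist exactly when the Chern number vanishes [13]. A non-periodic analogue was conjectured in [11, 12]. Marcelli, Moscolari and Panati [12] proved that an $s$-localized basis with $s>4$ forces $C(P)=0$. Lu and Stubbs obtained this for $s>5/2$ in [8], and then for every $s>1$ in [9, Theorem 1]. The last result is the one we reprove.

There are related results for other invariants. Rossi and Panati [14], building on Ludewig and Thiang [10], show that an $s$-localized basis on $\mathbb R^d$ with $s>d/2$ and uniformly discrete centres makes $P$ trivial in the $K$-theory of the Roe algebra. They leave open the comparison with the Chern marker.

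On the lattice $\mathbb Z^2$, Bols [2] proves that an exponentially localized basis exists if and only if the Chern number, defined as an index, vanishes. He includes a simple proof that a basis decaying faster than every power forces the index to vanish. Passing from an index to the marker requires a separate index theorem (see [4, 12]).

### What is new

For an orthonormal basis $(\psi_\alpha)$ of $\operatorname{Ran}P$ and arbitrary points $\mu_\alpha\in\mathbb R^2$, define the tail function

$$\tau(r)=\sup_\alpha\Big(\int_{|x-\mu_\alpha|\ge r}|\psi_\alpha(x)|^2\,dx\Big)^{1/2},\qquad r\in\mathbb R .$$

It is nonincreasing and equals $1$ for $r\le0$. (We ignore the trivial case $P=0$.)

**Theorem.** *Let $P$ be an orthogonal projection satisfying (1). Suppose that $\operatorname{Ran}P$ has an orthonormal basis with $\int_0^\infty\tau(r)\,dr<\infty$. Then*

$$|T_L|\le cL\qquad\text{for all }L\ge1,$$

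*where $c$ depends only on $K$ and $\gamma$. In particular, $C(P)$ exists and equals $0$.*

An $s$-localized basis has $\tau(r)\le Mr^{-s}$ for $r>0$, by Chebyshev's inequality. So the hypothesis holds for every $s>1$, and the Theorem contains [9, Theorem 1] in full.

The main contribution is the proof. The argument of [9] relabels the basis by lattice points and replaces $\chi_LP$ by the projection onto finitely many basis vectors. It controls the resulting errors through a chain of Schatten-norm estimates, with two intermediate length scales tuned to $s$.

We truncate the position operators instead. This changes $T_L$ by a boundary term, estimated from (1) alone, and the truncated quantity is *exactly* zero. The decay of the basis is needed only to show that one series converges, and the size of its sum is irrelevant. No finite-rank approximation, intermediate scale or index theory is involved.

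Section 3, which is not needed for the proof, shows that $s>1$ cannot be relaxed to $s=1$.

### Sources of the ideas

Our truncated coordinates are, up to normalization, switch functions in the sense of Avron, Seiler and Simon [1]. Switch functions are a standard tool for showing that localized states do not contribute to the Hall conductance [4, 5]. For antisymmetric real-space sums in this context, see also Kitaev [7, Appendix C]. Step 3 below adapts the counting idea of [9, Lemma 2.1]. No result of these papers is used in the proof.

## 2. Proof of the Theorem

Inner products are linear in the second argument, $Q=1-P$, and $c$ denotes constants depending only on $K$ and $\gamma$. Pointwise statements are meant almost everywhere. The index set of the basis is countable.

Put $p_x(y)=\overline{P(x,y)}$, so that

$$(P\phi)(x)=\langle p_x,\phi\rangle,\qquad \|p_x\|\le c.\tag{2}$$

We have $p_x\in\operatorname{Ran}P$, because $\langle p_x,Q\phi\rangle=(PQ\phi)(x)=0$ for all $\phi$ in a countable dense set.

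Fix $L\ge1$ and truncate the coordinates:

$$f(x)=\max\{-L,\min\{x_1,L\}\},\qquad g(x)=\max\{-L,\min\{x_2,L\}\}.$$

Define the vectors

$$U_x=(X-x_1)p_x,\quad V_x=(Y-x_2)p_x,\qquad u_x=(f-f(x))p_x,\quad v_x=(g-g(x))p_x .$$

### Step 1. The trace is an integral

By (1) and Young's inequality, $[X,P]$ and $[Y,P]$ are bounded. They are skew-adjoint, and they map $p_x$ to $QU_x$ and $QV_x$ respectively. So $S=[[X,P],[Y,P]]$ satisfies

$$\langle p_x,Sp_x\rangle=-2i\operatorname{Im}\langle U_x,QV_x\rangle=2i\operatorname{Im}\langle U_x,PV_x\rangle,$$

where the last equality holds because $\langle U_x,V_x\rangle$ is real. By (2), $\chi_LP$ is Hilbert–Schmidt and $P\chi_LP=\int_{\Lambda_L}|p_x\rangle\langle p_x|\,dx$. Hence

$$T_L=\operatorname{tr}(SP\chi_LP)=2i\operatorname{Im}\int_{\Lambda_L}\langle U_x,PV_x\rangle\,dx.\tag{3}$$

### Step 2. Truncation costs a boundary term

Let $d(x)=\big||x|_\infty-L\big|$, and let $D_x$ be the open disc of radius $d(x)$ about $x$. Each of $U_x,V_x,u_x,v_x$ is bounded at $y$ by $K|y-x|e^{-\gamma|y-x|}$. So each has norm at most $c$, and its restriction to the complement of $D_x$ has norm at most $ce^{-\gamma d(x)/2}$.

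If $x\in\Lambda_L$, then $u_x=U_x$ and $v_x=V_x$ on $D_x$. If $x\notin\Lambda_L$, then $f$ or $g$ is constant on $D_x$, so $u_x$ or $v_x$ vanishes there. In both cases Cauchy–Schwarz gives

$$\big|\langle u_x,Pv_x\rangle-\chi_L(x)\langle U_x,PV_x\rangle\big|\le ce^{-\gamma d(x)/2}.$$

The right side has integral $c\int_0^\infty 8r\,e^{-\gamma|r-L|/2}\,dr\le cL$. By (3),

$$|T_L-2i\operatorname{Im}I|\le cL,\qquad\text{where } I=\int_{\mathbb R^2}\langle u_x,Pv_x\rangle\,dx.\tag{4}$$

It remains to show that $I$ is real.

### Step 3. One convergent series

Put $a_\alpha=(f-f(\mu_\alpha))\psi_\alpha$ and $b_\alpha=(g-g(\mu_\alpha))\psi_\alpha$. We claim that

$$\sum_\alpha\|a_\alpha\|\,\|b_\alpha\|<\infty.\tag{5}$$

The function $f-f(\mu_\alpha)$ is bounded by $2L$ and vanishes wherever $|x-\mu_\alpha|<|\mu_{\alpha,1}|-L$. The same holds for $g$ with $\mu_{\alpha,2}$. Thus

$$\|a_\alpha\|\,\|b_\alpha\|\le4L^2\,\tau(|\mu_{\alpha,1}|-L)\,\tau(|\mu_{\alpha,2}|-L).$$

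Choose $R$ with $\tau(R)^2\le\frac12$ and set

$$w(x)=4L^2\,\tau(|x_1|-L-R)\,\tau(|x_2|-L-R).$$

By hypothesis, $w$ is integrable on $\mathbb R^2$. The disc $|x-\mu_\alpha|<R$ carries at least half the mass of $|\psi_\alpha|^2$, and on it $w\ge\|a_\alpha\|\|b_\alpha\|$ because $\tau$ is nonincreasing. Also $\sum_\alpha|\psi_\alpha(x)|^2\le\|p_x\|^2\le c$, by (2) and Bessel's inequality. Therefore

$$\sum_\alpha\|a_\alpha\|\,\|b_\alpha\|\le2\int w\sum_\alpha|\psi_\alpha|^2\le c\int w<\infty .$$

### Step 4. Exact cancellation

By (2),

$$\langle u_x,\psi_\alpha\rangle=(Pf\psi_\alpha)(x)-f(x)\psi_\alpha(x)=-(Qa_\alpha)(x),$$

and likewise $\langle v_x,\psi_\alpha\rangle=-(Qb_\alpha)(x)$. The matrices

$$A_{\beta\alpha}=\langle\psi_\beta,a_\alpha\rangle=\langle\psi_\beta,f\psi_\alpha\rangle-f(\mu_\alpha)\delta_{\alpha\beta},\qquad
B_{\beta\alpha}=\langle\psi_\beta,b_\alpha\rangle=\langle\psi_\beta,g\psi_\alpha\rangle-g(\mu_\alpha)\delta_{\alpha\beta}$$

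are Hermitian, since $f$ and $g$ are real. Expanding $P$ in the basis twice gives

$$I=\int\sum_\alpha(Qa_\alpha)(x)\,\overline{(Qb_\alpha)(x)}\,dx
=\sum_\alpha\langle b_\alpha,Qa_\alpha\rangle
=\sum_\alpha\langle b_\alpha,a_\alpha\rangle-\sum_{\alpha,\beta}B_{\alpha\beta}A_{\beta\alpha}.$$

Everything here converges absolutely by (5). Indeed, Cauchy–Schwarz and Bessel bound both $\int|Qa_\alpha||Qb_\alpha|$ and $\sum_\beta|B_{\alpha\beta}A_{\beta\alpha}|$ by $\|a_\alpha\|\|b_\alpha\|$.

Each $\langle b_\alpha,a_\alpha\rangle$ is the integral of a real function. The double sum is also real, because conjugating it just exchanges $\alpha$ and $\beta$. So $I$ is real, and (4) gives $|T_L|\le cL$. $\qquad\blacksquare$

## 3. The endpoint $s=1$ fails

The localization dichotomy conjecture, as stated in [9], asserts in particular that a $1$-localized basis forces $C(P)=0$. We show that this is incompatible with the following classical result. To our knowledge, this consequence has not been recorded.

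**Bourgain's theorem** ([3]; see also [6]). *There exist an orthonormal basis $(h_n)$ of $L^2(\mathbb R)$ and real numbers $q_n,k_n$ such that*

$$\sigma_n^2:=\int(t-q_n)^2|h_n(t)|^2\,dt+\int(\xi-k_n)^2|\hat h_n(\xi)|^2\,d\xi$$

*is bounded uniformly in $n$.*

Here $\hat h(\xi)=(2\pi)^{-1/2}\int e^{-i\xi t}h(t)\,dt$.

**Proposition.** *There is an orthogonal projection satisfying (1) that has a $1$-localized generalized Wannier basis and Chern marker $-1$.*

*Proof.* Let $\varphi(t)=\pi^{-1/4}e^{-t^2/2}$ and $\varphi_x(t)=e^{ix_2t}\varphi(t-x_1)$. For $h\in L^2(\mathbb R)$, put $(Wh)(x)=(2\pi)^{-1/2}\langle\varphi_x,h\rangle$. Plancherel's theorem gives

$$\int|Wh|^2\,dx_2=(|h|^2*\varphi^2)(x_1),\qquad\int|Wh|^2\,dx_1=(|\hat h|^2*\varphi^2)(x_2).\tag{6}$$

Thus $W:L^2(\mathbb R)\to L^2(\mathbb R^2)$ is an isometry, and $P=WW^*$ is an orthogonal projection. (It is the projection onto the lowest Landau level.) We have $p_x=(2\pi)^{-1/2}W\varphi_x$, so

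$$|P(x,y)|=(2\pi)^{-1}|\langle\varphi_x,\varphi_y\rangle|=(2\pi)^{-1}e^{-|x-y|^2/4},$$

and (1) holds.

The functions $Wh_n$ form an orthonormal basis of $\operatorname{Ran}P$. The probability density $\varphi^2$ has mean $0$ and variance $\frac12$. So, with $\mu_n=(q_n,k_n)$, (6) gives

$$\int|x-\mu_n|^2\,|Wh_n(x)|^2\,dx=\sigma_n^2+1 .$$

The basis is therefore $1$-localized.

Taking first moments in (6) and polarizing gives $W^*XW=t$ and $W^*YW=-i\partial_t$ on Schwartz functions. Since $(-i\partial_t-x_2)\varphi_x=i(t-x_1)\varphi_x$,

$$\langle U_x,PV_x\rangle=\langle W^*U_x,W^*V_x\rangle=\frac{i}{2\pi}\,\|(t-x_1)\varphi_x\|^2=\frac{i}{4\pi}.$$

Formula (3), which uses only (1), now gives $T_L=2iL^2/\pi$. Hence $C(P)=-1$. $\qquad\blacksquare$

So an $s$-localized basis forces $C(P)=0$ for every projection satisfying (1) exactly when $s>1$. This does not conflict with the periodic result [13], which concerns bases made of lattice translates of finitely many functions.
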